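\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[An elementary proof of convergence along cubes]
{An elementary proof of the convergence of ergodic averages along cubes
for commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Chu's theorem that cubic averages for commuting
transformations converge in norm. It takes place in the original system
and needs only von Neumann's mean ergodic theorem and the Cauchy--Schwarz
inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
Throughout, a \emph{system} $(X,\mathcal B,\mu,T_1,\dots,T_d)$ consists of
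$d\geq1$ commuting measure preserving maps of a probability space. An
\emph{interval} is a nonempty finite set of consecutive integers, which are
required to be nonnegative unless the maps are invertible. A \emph{box} is
a product $B=I_1\times\dots\times I_d$ of intervals, and its \emph{width} is
$\min_i|I_i|$. We write $B\to\infty$ when the width tends to infinity, with
no condition on the positions or relative lengths of the sides. The average
over a finite set $B$ is denoted by $\E_{n\in B}$.

Our purpose is to give a simple proof of the main theorem of Chu~\cite{C}.

\begin{theorem}\label{main}
Given a system and functions $f_\epsilon\in L^\infty(\mu)$ indexed by the
nonzero $\epsilon\in\{0,1\}^d$, the averages
\begin{equation}\label{cubic}
 \E_{n\in B}\prod_{\substack{\epsilon\in\{0,1\}^d\\ \epsilon\neq0}}
 T_1^{n_1\epsilon_1}\cdots T_d^{n_d\epsilon_d}f_\epsilon
\end{equation}
have a limit in $L^2(\mu)$ as $B\to\infty$.
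\end{theorem}

For $d=2$, for instance, these are the averages of
$T_1^{n_1}f_{10}\cdot T_2^{n_2}f_{01}\cdot T_1^{n_1}T_2^{n_2}f_{11}$.
For completeness we also derive the two consequences obtained in~\cite{C}.

\begin{theorem}\label{lower}
For every system and every $E\in\mathcal B$, the limit
\begin{equation}\label{lower1}
 \lim_{B\to\infty}\E_{n\in B}\,
 \mu\Bigl(\bigcap_{\epsilon\in\{0,1\}^d}
 T_1^{-n_1\epsilon_1}\cdots T_d^{-n_d\epsilon_d}E\Bigr)
\end{equation}
exists and is at least $\mu(E)^{2^d}$.
\end{theorem}

For $\Lambda\subset\Z^d$, let $d^*(\Lambda)$ be the upper limit of
$|\Lambda\cap B|/|B|$ as $B=[1,N_1]\times\dots\times[1,N_d]\to\infty$. Call
$R\subset\Z^d$ \emph{syndetic} if $R+K=\Z^d$ for some finite set $K$.

\begin{theorem}\label{comb}
If $d^*(\Lambda)>\delta>0$, then the inequality
\[
 d^*\Bigl(\bigcap_{\epsilon\in\{0,1\}^d}
 \bigl(\Lambda+(n_1\epsilon_1,\dots,n_d\epsilon_d)\bigr)\Bigr)
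 \geq\delta^{2^d}
\]
holds for a syndetic set of $n\in\Z^d$.
\end{theorem}

\subsection{History of the problem}
When all the $T_i$ coincide, Theorem~\ref{main} is due to Bergelson~\cite{B}
for $d=2$ and to Host and Kra~\cite{HK} for all $d$. Chu's proof of the
general case bounds the averages by box seminorms and then passes to the
magic extension constructed by Host~\cite{H}. Griesmer~\cite{G} carried this
argument over to amenable groups, and Chu and Zorin-Kranich~\cite{CZ} treated
two actions of such a group by means of sated extensions.

Theorem~\ref{main} is also a special case of two generalizations of Tao's
convergence theorem~\cite{T}. One is Austin's theorem for commuting
$\Z^r$-actions~\cite{A}, proved with a tower of extensions. The other is
Walsh's theorem~\cite{W}, in the form for F\o lner sets given by
Zorin-Kranich~\cite{Z}. Walsh's method avoids extensions. It uses instead a
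Hahn--Banach decomposition into structured and uniform parts, and an
induction on a metastability statement that is uniform over all systems.

More is known for the boxes $[0,N)^d$. Donoso and Sun~\cite{DS} proved almost
everywhere convergence. Durcik and \v Skreb~\cite{DSk} deduced
norm-variation estimates from bounds for singular Brascamp--Lieb forms.

\subsection{Methods}
If one side of $B$ grows and the others stay fixed, then \eqref{cubic}
converges by the mean ergodic theorem. The difficulty is to make this
uniform in the other sides. By Pythagoras' theorem, the squared error is at
most the drop in a scalar \emph{energy}, so it is enough to prove that this
energy converges. The energy is again the integral of a cubic average, and
it has one more reflection symmetry. In a direction of symmetry it is almost
decreasing, and in any other direction it is controlled by an energy with a
further symmetry. After $d$ reflections only directions of symmetry remain.

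The proof thus uses no extensions, joinings, seminorms, decompositions of
functions or metastability. It gives neither characteristic factors nor the
stronger conclusions of \cite{DS,DSk}.

Two ingredients come from earlier work. Induction on the number of
reflection symmetries of a cubic form originates in Kova\v c's work on
twisted paraproducts~\cite{K1,K2}. The version closest to ours is that of
Durcik and Thiele~\cite{DT}, who use it to estimate singular integrals. The
almost monotonicity \eqref{mono} is a classical van der Corput type
estimate, and Host~\cite[Lemma~2]{H} applies such an estimate in each
direction to bound cubic integrals by the box seminorm (see also~\cite{G}).
What we add is the observation that these ideas, applied directly to finite
ergodic averages, already force convergence.

\section{Energies and upper bounds}

\subsection{Notation and definitions}
We follow \cite{C} in viewing $\epsilon\in\{0,1\}^d$ as a subset of
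$[d]=\{1,\dots,d\}$ and in writing $T^n_\epsilon=\prod_{i\in\epsilon}T_i^{n_i}$.
As usual $Tf=f\circ T$. By multilinearity, it suffices to prove
Theorem~\ref{main} for real functions with $|f_\epsilon|\leq1$. We fix such
functions and put $f_\emptyset=1$. All norms are in $L^2(\mu)$.

Let $A_{i,I}=\E_{k\in I}T_i^k$, and let $P_i$ be the orthogonal projection
onto the $T_i$-invariant functions. The mean ergodic theorem states that
$\norm{A_{i,I}v-P_iv}\to0$ as $|I|\to\infty$, for each $v\in L^2(\mu)$. The
position of $I$ does not affect this norm, because $T_i$ is an isometry that
fixes $P_iv$.

For $\alpha\subset[d]$ and a box $B$, define the \emph{reflected average}
and its integral by
\begin{equation}\label{def}
 F_\alpha(B)=\E_{m,n\in B}\prod_{\epsilon\subset[d]}
 T^n_\epsilon T^m_{\alpha\setminus\epsilon}f_{\epsilon\cup\alpha},
 \qquad
 a_\alpha(B)=\int F_\alpha(B)\,d\mu .
\end{equation}
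Then $|a_\alpha(B)|\leq1$, and $F_\emptyset(B)$ is the average \eqref{cubic}.
The $a_\alpha$ with $\alpha\neq\emptyset$ are the \emph{energies}.

Given $i\notin\alpha$, put
\[
 u=\prod_{\eta\subset[d]\setminus\{i\}}
   T^n_\eta T^m_{\alpha\setminus\eta}f_{\eta\cup\alpha},
 \qquad
 v=\prod_{\eta\subset[d]\setminus\{i\}}
   T^n_\eta T^m_{\alpha\setminus\eta}f_{\eta\cup\alpha\cup\{i\}}.
\]
These functions are bounded by $1$ and do not depend on $m_i$ or $n_i$.
Separate the factors in \eqref{def} according to whether $i\in\epsilon$.
Since the transformations commute, the product defining $F_\alpha$ is
$u\cdot T_i^{n_i}v$, and the product defining $F_{\alpha\cup\{i\}}$ is
$T_i^{m_i}v\cdot T_i^{n_i}v$. Therefore
\begin{equation}\label{split}
 F_\alpha(B)=\E'\bigl(u\cdot A_{i,I_i}v\bigr),
 \qquad
 a_{\alpha\cup\{i\}}(B)=\E'\norm{A_{i,I_i}v}^2,
\end{equation}
where $\E'$ is the average over $m_j,n_j\in I_j$ for all $j\neq i$.
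When $d=2$, for example,
\begin{align*}
 a_{\{1\}}(B)&=\E_{n_2\in I_2}
   \norm{A_{1,I_1}(f_{10}\cdot T_2^{n_2}f_{11})}^2,\\
 a_{\{1,2\}}(B)&=\E_{m_2,n_2\in I_2}
   \norm{A_{1,I_1}(T_2^{m_2}f_{11}\cdot T_2^{n_2}f_{11})}^2.
\end{align*}

\subsection{Upper bounds}
We need two standard facts about a single transformation.

\begin{lemma}\label{one}
If $\norm v\leq1$, then for every $i$ and all intervals $I,J$,
\begin{gather}
 \norm{A_{i,I}v-P_iv}^2=\norm{A_{i,I}v}^2-\norm{P_iv}^2,\label{pyth}\\
 \norm{A_{i,J}v}^2\leq\norm{A_{i,I}v}^2+2|I|/|J|.\label{mono}
\end{gather}
\end{lemma}

\begin{proof}
We omit the index $i$. Identity \eqref{pyth} holds because
$\langle T^kv,Pv\rangle=\langle T^kv,T^kPv\rangle=\norm{Pv}^2$ for every $k$.

Translating $I$ does not change $\norm{A_Iv}$, so in \eqref{mono} we may take
$I=[0,|I|)$. Averaging the bound $\norm{A_Jv-A_JT^kv}\leq2k/|J|$ over
$k\in I$ gives
\[
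 \norm{A_Jv}\leq\norm{A_JA_Iv}+|I|/|J|\leq\norm{A_Iv}+|I|/|J|.
\]
As $\norm{A_Jv}+\norm{A_Iv}\leq2$, this implies \eqref{mono}.
\end{proof}

The next proposition describes the effect of changing one side of a box.
The sides of a box $B'$ are written $I'_1,\dots,I'_d$.

\begin{proposition}\label{side}
Let $\alpha\subset[d]$ and $i\in[d]$, and consider pairs of boxes $B,B'$ that
differ at most in the $i$th side.
\begin{enumerate}
\item[(a)] If $i\in\alpha$, then
$a_\alpha(B')\leq a_\alpha(B)+2|I_i|/|I'_i|$.
\item[(b)] Suppose that $i\notin\alpha$ and that $a_{\alpha\cup\{i\}}(B)$
converges as $B\to\infty$. Then for every $\delta>0$ there is $L$ such that
\[
 \norm{F_\alpha(B')-F_\alpha(B)}\leq2\delta
\]
for all such pairs in which both boxes have width at least $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Use \eqref{split} with $\alpha\setminus\{i\}$ in place of $\alpha$, and
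apply \eqref{mono} to each $v$.

(b) Choose $L$ so that the values of $a_{\alpha\cup\{i\}}$ on any two boxes of
width at least $L$ differ by at most $\delta^2$. The function
$G=\E'(u\cdot P_iv)$ does not involve the $i$th side, so it is the same for
$B$ and $B'$. By \eqref{split}, the Cauchy--Schwarz inequality, the bound
$|u|\leq1$ and \eqref{pyth},
\[
 \norm{F_\alpha(B)-G}^2
 \leq\E'\norm{A_{i,I_i}v-P_iv}^2
 =a_{\alpha\cup\{i\}}(B)-\E'\norm{P_iv}^2 .
\]
The average $\E'$ is finite. Hence, by \eqref{split} and the mean ergodic
theorem, $\E'\norm{P_iv}^2$ is the limit of $a_{\alpha\cup\{i\}}$ along the
boxes obtained from $B$ by lengthening the $i$th side indefinitely. All these
boxes have width at least $L$, so $\norm{F_\alpha(B)-G}^2\leq\delta^2$. The
same bound holds for $B'$, and (b) follows.
\end{proof}

\section{Convergence of the energies and of the averages}

Any two boxes $B,B'$ are joined by the chain
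\begin{equation}\label{chain}
 B_i=I'_1\times\dots\times I'_i\times I_{i+1}\times\dots\times I_d,
 \qquad 0\leq i\leq d,
\end{equation}
whose $i$th step changes only the $i$th side. If $B$ and $B'$ have width at
least $L$, then so does every $B_i$.

\begin{proposition}\label{energy}
For every $\alpha\subset[d]$, the numbers $a_\alpha(B)$ converge as
$B\to\infty$.
\end{proposition}

\begin{proof}
We use downward induction on $|\alpha|$. Assume that $a_{\alpha\cup\{i\}}$
converges for every $i\notin\alpha$; for $\alpha=[d]$ this assumption is
empty. Given $\delta>0$, take $L$ for which Proposition~\ref{side}(b) holds
for all $i\notin\alpha$. Let $B,B'$ be any boxes of width at least $L$. Along
the chain \eqref{chain}, the $i$th step raises $a_\alpha$ by at most
$2|I_i|/|I'_i|$ if $i\in\alpha$, and by at most $2\delta$ if $i\notin\alpha$.
Thus
\[
 a_\alpha(B')\leq a_\alpha(B)+2d\delta+2\sum_{i\in\alpha}|I_i|/|I'_i| .
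\]
Letting $B'\to\infty$ with $B$ fixed, and then letting $B\to\infty$, we get
\[
 \limsup_{B'\to\infty}a_\alpha(B')\leq
 \liminf_{B\to\infty}a_\alpha(B)+2d\delta .
\]
Since $a_\alpha$ is bounded and $\delta$ is arbitrary, the limit exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each $a_{\{i\}}$ converges by Proposition~\ref{energy}. So
Proposition~\ref{side}(b), with $\alpha=\emptyset$, applies to every step of
the chain \eqref{chain}. For each $\delta>0$ it gives
$\norm{F_\emptyset(B')-F_\emptyset(B)}\leq2d\delta$ for all boxes $B,B'$ of
sufficiently large width. This is the Cauchy criterion in $L^2(\mu)$.
\end{proof}

\section{Combinatorial interpretation}

The deductions in this section are the usual ones; compare \cite{C,G,HK}.

\begin{proof}[Proof of Theorem~\ref{lower}]
For $1\leq k\leq d$, let $c_k$ be the limit \eqref{lower1} formed with
$T_1,\dots,T_k$. It exists by Theorem~\ref{main}, applied with all
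$f_\epsilon=\mathbf 1_E$ and integrated over $E$. Put $c_0=\mu(E)$.

Let $C$ be a box of dimension $k-1$ (a single point if $k=1$), and for
$n\in C$ let $v_n=\prod_{\eta\subset[k-1]}T^n_\eta\mathbf 1_E$. The average
defining $c_k$, taken over $C\times I$, is
$\E_{n\in C}\langle v_n,A_{k,I}v_n\rangle$. As $|I|\to\infty$ it tends to
\[
 \E_{n\in C}\norm{P_kv_n}^2\geq\Bigl(\E_{n\in C}\int v_n\,d\mu\Bigr)^2 .
\]
Because the joint limit exists, the left side tends to $c_k$ as $C\to\infty$.
Hence $c_k\geq c_{k-1}^2$, and so $c_d\geq\mu(E)^{2^d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comb}]
Furstenberg's correspondence principle (\cite{F}; see \cite[Section~3]{G} for
density along a given sequence of sets) provides an invertible system and a
set $E$ such that $\mu(E)\geq d^*(\Lambda)$ and
\[
 d^*\Bigl(\bigcap_{h\in H}(\Lambda+h)\Bigr)\geq
 \mu\Bigl(\bigcap_{h\in H}T_1^{-h_1}\cdots T_d^{-h_d}E\Bigr)
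\]
for every finite $H\subset\Z^d$. By Theorem~\ref{lower}, every box of
sufficiently large width contains a point $n$ at which the measure in
\eqref{lower1} exceeds $\delta^{2^d}$. The set in Theorem~\ref{comb} therefore
meets every translate of some fixed box, so it is syndetic.
\end{proof}

\end{document}
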